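\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The Cameron--Erd\H os growth rate for primitive sets\\ holds in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n)$ be the number of subsets of $\{1,\dots,n\}$ in which no element divides another. Angelo proved that $f(n)^{1/n}$ tends to a limit $\alpha$. We show that this growth rate already holds over very short ranges: $(f(n+H)/f(n))^{1/H}$ tends to $\alpha$ whenever $H\ge(\log n)^{2+\eps}$. The error in the exponent is $O(H^{1/2+\eps}(\log n)^{1+\eps})$ for every large $n$, and $O(H^{1/4+\eps})$ on average over $n$. We also obtain $f(n)=\alpha^{n+O(n^{1/2+\eps})}$, and we prove a conjecture of McNew on the ratios $f(n)/f(n-1)$, which makes his bound $\alpha<1.573487$ unconditional.
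\end{abstract}

A set of positive integers is primitive if none of its elements divides another. Write $f(n)$ for the number of primitive subsets of $[n]=\{1,\dots,n\}$, with $f(0)=1$. Cameron and Erd\H os [1] conjectured that $\alpha=\lim f(n)^{1/n}$ exists, and Angelo [2] proved it. Liu, Pach and Palincza [3] showed that $\alpha$ is computable and that $\alpha<1.574445$. McNew [4] showed that $\alpha>1.572939$ and that
$$\log f(n)=n\log\alpha+O_\eps\Big(n\exp\big(-(1-\eps)\sqrt{\log n\log\log n}\,\big)\Big).$$
This is the best error term we know of in the literature; Davis [5] has recently carried it over to other forbidden divisibility patterns. It says something about $f(n+H)/f(n)$ only when $H\ge n^{1-o(1)}$.

We obtain a power saving, and we obtain it in intervals of polylogarithmic length. For integers $n\ge0$ and $H,m\ge1$ put
$$\Delta(n,H)=\log\frac{f(n+H)}{f(n)}-H\log\alpha,\qquad g(m)=\frac{f(m)}{f(m-1)}-1 .$$

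\paragraph{Theorem:} For every $\eps>0$ there is a constant $C_\eps$ such that the following hold.
\begin{itemize}
\item[(a)] $|\Delta(n,H)|\le C_\eps H^{1/2+\eps}(\log(n+2))^{1+\eps}$ for all $n$ and $H$.
\item[(b)] $\Delta(n,H)\le C_\eps H^{1/2+\eps}$ for all $n$ and $H$.
\item[(c)] $\frac1N\sum_{0\le n<N}\Delta(n,H)^2\le C_\eps H^{1/2+\eps}$ for all integers $N\ge H^{10}$.
\item[(d)] $g(ab)\le g(b)$ for all $a,b\ge1$, and $g(ab)\le g(a)g(b)$ if $(a,b)=1$.
\end{itemize}

\medskip
The case $n=0$ of (a) is $f(H)=\alpha^{H+O(H^{1/2+\eps})}$. By (c), for most $n$ the error is only $O(H^{1/4+\eps})$, however small $H$ is compared with $n$. Statement (d) contains Conjecture 1 of [4]. McNew showed there, by a computation which we have not repeated, that this conjecture implies $\alpha<1.573487$.

\paragraph{Proof:} As in [2] and [4], we reduce to small primes by discarding the small elements of a primitive set. Those papers pay a constant factor for each integer that might be discarded. The new point is that a random primitive subset of $[n]$ almost never has any element below $n/(\log n)^{2+\eps}$, so there is almost nothing to pay.

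Let $m_y$ be the largest divisor of $m$ with no prime factor above $y$, and call $m$ $y$-smooth if $m_y=m$. Put
$$G(m)=\log\frac{f(m)}{f(m-1)},\qquad h(d)=\sum_{e\mid d}\mu(e)G(d/e),$$
so that $G(m)=\sum_{d\mid m}h(d)$. Since $f(m-1)\le f(m)\le2f(m-1)$, we have $0\le G\le\log2$. There are five parts.

\medskip
Part 1: Let $N\ge16$ and $n\le N$. If $y\ge C(\log N)^2(\log\log N)^4$, where $C$ is an absolute constant, then at most $f(n)/N$ primitive subsets of $[n]$ have an element $\le n/y$.

Part 2: $G(m)$ is very close to $G(m_y)$ when $y\ge(\log m)^{2+\eps}$. As a consequence $\sum_{d\le x}|h(d)|\ll x^{1/2+\eps}$ and $\log\alpha=\sum_{d\ge1}h(d)/d$.

Part 3: Statement (d) holds.

Part 4: Statements (a) and (b) hold.

Part 5: Statement (c) holds.

\medskip
Parts 1 and 3 use correlation inequalities, which we set up first. Let $Q$ be a finite set of positive integers, ordered by divisibility. An up-set of $Q$ is a subset which contains all multiples in $Q$ of each of its elements, and a down-set is the complement of an up-set. Taking minimal elements is a bijection from up-sets to primitive subsets. Let $Z(Q)$ be the number of up-sets, and let $\Prob_Q$ be the law of a uniformly random up-set $U$. If $B$ is a down-set of $Q$, then conditioning on $U\cap B=\emptyset$ gives $U$ the law $\Prob_{Q\setminus B}$, and conditioning on $U\supseteq Q\setminus B$ gives $U\cap B$ the law $\Prob_B$.

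We use Daykin's inequality [6], a special case of the four functions theorem [7]: any two families $\mathcal A,\mathcal B$ of subsets of a finite set satisfy
$$|\mathcal A|\,|\mathcal B|\le|\{V\cup W:V\in\mathcal A,W\in\mathcal B\}|\cdot|\{V\cap W:V\in\mathcal A,W\in\mathcal B\}|.$$
Unions and intersections of up-sets are up-sets. So under $\Prob_Q$ two increasing events are positively correlated, and so are two decreasing events (the FKG inequality [8]). Hence, if $B\subseteq B'$ are down-sets of $Q$, $x\in B$, and $E$ is a decreasing event, then
\begin{equation}\label{mono1}
\Prob_Q(x\in U)\le\Prob_B(x\in U),
\end{equation}
\begin{equation}\label{mono2}
\Prob_Q(E\mid U\cap B=\emptyset)\le\Prob_Q(E\mid U\cap B'=\emptyset).
\end{equation}
If $x$ has a multiple $x'\in Q\setminus B$, then (\ref{mono1}) improves to
\begin{equation}\label{key}
\Prob_Q(x\in U)\le\Prob_B(x\in U)\,\Prob_Q(x'\in U).
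\end{equation}
To see this, let $\mathcal A$ consist of the up-sets containing $x$, and $\mathcal B$ of those containing $Q\setminus B$. These families have sizes $Z(Q)\Prob_Q(x\in U)$ and $Z(B)$. Every union contains $x$ and $Q\setminus B$, so there are at most $Z(B)\Prob_B(x\in U)$ unions. Every intersection contains $x'$, so there are at most $Z(Q)\Prob_Q(x'\in U)$ intersections. Daykin's inequality now gives (\ref{key}).

\paragraph{Proof of part 1:}

Let $p_k$ be the $k$-th prime, and put
$$t=\lceil10\log N\rceil,\quad r=\lceil\log_2\log N\rceil,\quad P=p_{rt},\quad K_0=2N,\quad K_i=P\sqrt{K_{i-1}}.$$
For $1\le X\le N$ and a set of primes $S$, let $Q(S,X)$ be the set of positive integers up to $X$ with all prime factors in $S$. Say that $Q(S,X)$ has level $i$ if $S$ contains $p_1,\dots,p_{it}$. We prove by induction on $0\le i\le r$ that, for every $Q=Q(S,X)$ of level $i$,
\begin{equation}\label{ind}
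\Prob_Q(x\in U)\le N^{-2}\qquad\text{for all }x\in Q\text{ with }x\le X/K_i .
\end{equation}
For $i=0$ there is no such $x$. Let $i\ge1$, assume (\ref{ind}) for $i-1$, and write $K=K_{i-1}$.

We first use a symmetry to get a weak bound in a longer range. We claim that for every $Q=Q(S,X)$ of level $i-1$,
\begin{equation}\label{weak}
\Prob_Q(x\in U)\le3/4\qquad\text{for all }x\in Q\text{ with }x\le X/\sqrt K .
\end{equation}
By the induction hypothesis, $U$ has an element $\le X/K$ with probability at most $1/N$. Conditioned on having none, $U$ is a uniform up-set of $Q'=Q\cap(X/K,X]$. So it is enough to show that $\Prob_{Q'}(x\in U)\le1/2$ when $x\in Q'$. Consider
$$T=\{m:\ m\mid x^2,\ \ X/K<m<x^2K/X\}.$$
This set contains $x$, and since $x^2K/X\le X$ it is a down-set of $Q'$. The map $m\mapsto x^2/m$ is an involution of $T$ which reverses divisibility and fixes $x$. Therefore $U\mapsto\{x^2/m:m\in T\setminus U\}$ is an involution on the up-sets of $T$, and it exchanges those that contain $x$ with those that do not. So $\Prob_T(x\in U)=1/2$, and (\ref{mono1}) proves the claim.

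Next we amplify the weak bound. Let $Q=Q(S,X)$ have level $i$, and let $x\in Q$ with $x\le X/K_i$. At most $\log_2N$ primes divide $x$. So among $p_{(i-1)t+1},\dots,p_{it}$ there are distinct primes $q_1,\dots,q_s$ not dividing $x$, with $s\ge8\log N$. For $0\le j\le s$ let
$$Q_j=Q(S\setminus\{q_{j+1},\dots,q_s\},X).$$
Each $Q_j$ has level $i-1$ and contains $x$, and $Q_{j-1}$ is a down-set of $Q_j$. Also $xq_j\le XP/K_i=X/\sqrt K$, so $xq_j\in Q_j\setminus Q_{j-1}$. By (\ref{key}) and (\ref{weak}),
$$\Prob_{Q_j}(x\in U)\le\Prob_{Q_{j-1}}(x\in U)\,\Prob_{Q_j}(xq_j\in U)\le\tfrac34\,\Prob_{Q_{j-1}}(x\in U).$$
As $Q_s=Q$, this gives $\Prob_Q(x\in U)\le(3/4)^{8\log N}\le N^{-2}$, which completes the induction.

Finally, Chebyshev's bound gives $P\ll\log N(\log\log N)^2$, so
$$K_r\le P^2(2N)^{2^{-r}}\ll(\log N)^2(\log\log N)^4 .$$
The set $[n]$ has level $r$. Summing (\ref{ind}) over $x\le n/y$, for $y\ge K_r$, shows that $U$ has an element $\le n/y$ with probability at most $1/N$. This happens exactly when the corresponding primitive set has such an element.

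\paragraph{Proof of part 2:}

From now on $\eps>0$ is small and fixed, and $\theta=1/2-\eps$. Implied constants may depend on $\eps$, except that $O(\eps)$ in an exponent means at most an absolute constant times $\eps$. Since $\eps$ is arbitrary, such exponents are enough for the theorem. We use freely that $2^{\omega(d)}\le\tau(d)\ll d^\eps$, where $\omega(d)$ and $\tau(d)$ count the prime divisors and all divisors of $d$.

We claim that for all $y$ large enough in terms of $\eps$,
\begin{equation}\label{local}
|G(m)-G(m_y)|\le\exp(-y^\theta)\qquad\text{if }m\le\exp(2y^\theta).
\end{equation}
Let $\gamma(m)=\Prob_{[m]}(m\notin U)$. The up-sets of $[m]$ containing $m$ correspond to the up-sets of $[m-1]$, so $G(m)=-\log(1-\gamma(m))$ and $\gamma(m)\le1/2$. Because $2\theta<1$, part 1 applies with $N=\exp(2y^\theta)$. It shows that $\gamma(m)$ changes by at most $1/N$ if we replace $[m]$ by the set of integers in $(m/y,m]$.

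If one integer in this interval divides another, their ratio is less than $y$. So integers $u$ with different values of $u/u_y$ are incomparable, and a random up-set is independent on the resulting classes. The class of $m$ is the dilate by $m/m_y$ of the set of $y$-smooth integers in $(m_y/y,m_y]$. Thus $\gamma(m)$ is within $1/N$ of a number that depends only on $y$ and $m_y$. The same holds for $\gamma(m_y)$, with the same number. Hence $|G(m)-G(m_y)|\le4/N$, which proves (\ref{local}).

We always have $|h(d)|\le2^{\omega(d)}$. Suppose that $d\le\exp(y^\theta)$ has a prime factor $p>y$. In the definition of $h(d)$, pair each squarefree $e$ prime to $p$ with $ep$. The integers $d/e$ and $d/(ep)$ have the same $y$-smooth part, so (\ref{local}) gives
\begin{equation}\label{rough}
|h(d)|\le2^{\omega(d)}\exp(-y^\theta).
\end{equation}
The other $d$ are few. Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$. Rankin's bound with $\sigma=1/2+2\eps$ gives
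\begin{equation}\label{rankin}
\Psi(x,y)\le x^\sigma\prod_{p\le y}(1-p^{-\sigma})^{-1}\le x^\sigma\exp\big(O(y^{\theta-\eps})\big)\ll x^{1/2+3\eps}\qquad\text{if }y^\theta\le8\log x.
\end{equation}
Taking $y^\theta=\log x$ in (\ref{rough}) and (\ref{rankin}) we get $\sum_{d\le x}|h(d)|\ll x^{1/2+4\eps}$. After renaming $\eps$ and summing by parts, we have for every $\eps>0$
\begin{equation}\label{hsum}
\sum_{d\le x}|h(d)|\ll x^{1/2+\eps},\qquad\sum_{d>x}\frac{|h(d)|}d\ll x^{-1/2+\eps}.
\end{equation}
Therefore
$$\log f(n)=\sum_{m\le n}G(m)=\sum_{d\le n}h(d)\Big\lfloor\frac nd\Big\rfloor=n\sum_{d=1}^\infty\frac{h(d)}d+O(n^{1/2+\eps}),$$
and so the series equals $\log\alpha$.

\paragraph{Proof of part 3:}

Let $m=ab$, and write $\Prob=\Prob_{[m-1]}$. Let $E$ be the decreasing event that $U$ contains no divisor of $m$. It holds exactly when $m$ can be added to the corresponding primitive set, so $g(m)=\Prob(E)$.

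Let $F_a$ be the event that $U$ avoids the down-set of non-multiples of $a$. Given $F_a$, the set $U$ is the dilate by $a$ of a uniform up-set of $[b-1]$. Hence $\Prob(E\mid F_a)=g(b)$, and (\ref{mono2}) gives $g(ab)\le g(b)$.

Now suppose that $(a,b)=1$. Let $E_a$ be the event that $U$ avoids the smaller down-set formed by the divisors of $m$ which are not multiples of $a$. Define $E_b$ and $F_b$ in the same way. No proper divisor of $m$ is a multiple of both $a$ and $b$, so $E=E_a\cap E_b$. Two applications of (\ref{mono2}) give
$$g(m)=\Prob(E_a)\,\Prob(E\mid E_a)\le\Prob(E_a\mid F_b)\,\Prob(E\mid F_a).$$
Since $F_b$ implies $E_b$, the first factor on the right is $\Prob(E\mid F_b)=g(a)$. The second is $g(b)$.

\paragraph{Proof of part 4:}

Let $I=\{n+1,\dots,n+H\}$, so that $\log(f(n+H)/f(n))=\sum_{m\in I}G(m)$. Since $G$ is bounded, we may assume that $H$ is large. Define $y$ by $y^\theta=8\log H$. We first show that, uniformly in $n$,
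\begin{equation}\label{smoothsum}
\sum_{m\in I}G(m_y)=H\log\alpha+O\big(H^{1/2+O(\eps)}\big).
\end{equation}
Let $G^*(m)$ be the sum of $h(d)$ over the divisors $d\le H$ of $m_y$. Then
$$\sum_{m\in I}G^*(m)=\sum_{d\le H,\ d_y=d}h(d)\Big(\frac Hd+O(1)\Big)=H\log\alpha+O(H^{1/2+\eps}).$$
Here we used (\ref{hsum}), and (\ref{rough}) to restore the $d\le H$ which are not $y$-smooth.

If $m_y\le H$ then $G^*(m)=G(m_y)$. If $m_y>H$, take any divisor $d\le H$ of $m_y$, for instance $d=1$. Multiplying it by one prime at a time, we reach a divisor $d'$ of $m_y$ with $d\mid d'$ and $H<d'\le Hy$. Each such $d'$ divides at most one element of $I$. So, by (\ref{rankin}),
$$\sum_{m\in I}|G(m_y)-G^*(m)|\le\sum_{d'\le Hy,\ d'_y=d'}\Big(1+\sum_{d\mid d'}|h(d)|\Big)\ll H^{O(\eps)}\Psi(Hy,y)\ll H^{1/2+O(\eps)}.$$
This proves (\ref{smoothsum}). By part 3 we have $G(m)\le G(m_y)$, and (b) follows.

For (a), one application of (\ref{local}) is not enough, because $m$ may be far larger than $\exp(2y^\theta)$. We remove the large primes of $m$ one dyadic range at a time. Call $m$ bad at $z$ if $m_z>\exp(z^\theta)$. We claim that for every $z\ge y$,
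\begin{equation}\label{bad}
\#\{m\in I:m\text{ is bad at }z\}\ll(Hz)^{1/2+2\eps}.
\end{equation}
This is trivial if $z\ge H$, so let $z<H$. Let $m\in I$ be bad at $z$, and write $m_z=bc^2$ with $b$ squarefree.

Suppose first that $c>\sqrt H$. Since $c$ is $z$-smooth, it has a divisor $u$ with $\sqrt{H/z}<u\le\sqrt{Hz}$, and $u^2\mid m$. The number of $m\in I$ with such a square divisor is at most
$$\sum_{\sqrt{H/z}<u\le\sqrt{Hz}}\Big(\frac H{u^2}+1\Big)\ll\sqrt{Hz}.$$

Otherwise $b>\exp(z^\theta)/H\ge\exp(z^\theta/2)$, so $m$ has at least $s=z^\theta/(2\log z)$ distinct prime factors up to $z$. Put $k=\lceil\log H/\log z\rceil$. Then $H\le z^k<Hz$ and $k\le2\log H/\log z\le s$. Let $\mathcal D$ be the set of products of $k$ distinct primes up to $z$. Our $m$ has at least $(s/k)^k$ divisors in $\mathcal D$. On the other hand, with $L=\sum_{p\le z}1/p\ge1$, the number of pairs $(m,d)\in I\times\mathcal D$ with $d\mid m$ is at most
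$$\sum_{d\in\mathcal D}\Big(\frac Hd+1\Big)\le\frac{HL^k+z^k}{k!}\le2\Big(\frac{3zL}k\Big)^k .$$
Since $z$ is large, $3zL/s\le z^{1/2+2\eps}$. So there are at most $2(3zL/s)^k\le2(Hz)^{1/2+2\eps}$ such $m$, and (\ref{bad}) is proved.

An element of $I$ can be bad at $z$ only if $z<(\log(n+H))^{1/\theta}$. Summing (\ref{bad}) over $z=2y,4y,8y,\dots$ below this bound, we find that only
$$O\big(H^{1/2+O(\eps)}(\log(n+2))^{1+O(\eps)}\big)$$
elements of $I$ are bad at one of these values. Every other $m\in I$ satisfies $m_{2z}\le\exp(2z^\theta)$ for all $z=2^jy$ with $j\ge0$. Applying (\ref{local}) with $m_{2z}$ and $z$ in place of $m$ and $y$, and telescoping, we get
$$|G(m)-G(m_y)|\le\sum_{j\ge0}\exp\big(-(2^jy)^\theta\big)\ll H^{-8}.$$
Together with (\ref{smoothsum}) and the bound $0\le G\le\log2$, this proves (a).

\paragraph{Proof of part 5:}

This is a variance computation of the kind used by Hall [9] for squarefree numbers in short intervals. Put $A_\ell=\sum_{\ell\mid d}|h(d)|/d$. We use $|h(d)|\le2^{\omega(d)}$ for $d\le\ell^2$ and (\ref{hsum}) for $d>\ell^2$. This gives $A_\ell\ll\ell^{-1+\eps}$ for every $\eps>0$.

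Let $D=H^3$, and define
$$\xi_d(n)=\Big\lfloor\frac{n+H}d\Big\rfloor-\Big\lfloor\frac nd\Big\rfloor-\frac Hd,\qquad R(m)=\sum_{d\mid m,\ d>D}h(d).$$
Then $|\xi_d|\le1$ and
$$\Delta(n,H)=\sum_{d\le D}h(d)\xi_d(n)+\sum_{n<m\le n+H}R(m)-H\sum_{d>D}\frac{h(d)}d .$$
The last term is $O(1)$ by (\ref{hsum}). By the Cauchy--Schwarz inequality, the mean square of the middle term over $0\le n<N$ is at most
$$\frac{H^2}N\sum_{m\le2N}R(m)^2\le2H^2\sum_{d,e>D}\frac{|h(d)h(e)|\,(d,e)}{de}\le2H^2\sum_{\ell\ge1}\ell A_\ell\sum_{d>D,\ \ell\mid d}\frac{|h(d)|}d .$$
This is $\ll H^2\sum_{d>D}|h(d)|d^{-1+2\eps}\ll H^2D^{-1/2+O(\eps)}=H^{1/2+O(\eps)}$.

It remains to treat the first term. For $d,e\le D$ the function $\xi_d\xi_e$ has a period of length at most $D^2$. So its average over $0\le n<N$ is within $O(D^2/N)$ of its average over a period. By (\ref{hsum}) these errors contribute $O(D^{3+2\eps}/N)=O(1)$ in total.

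Let $\ell=(d,e)$, and take $n$ uniformly in a period. Given $n$ modulo $\ell$, the residues of $n$ modulo $d$ and modulo $e$ are independent. The conditional means of $\xi_d$ and $\xi_e$ are $(\ell/d)\xi_\ell$ and $(\ell/e)\xi_\ell$. The mean of $\xi_\ell^2$ is $\{H/\ell\}(1-\{H/\ell\})$, which is at most $\min(1,H/\ell)\le(H/\ell)^\sigma$ with $\sigma=1/2+3\eps$. So the mean of $\xi_d\xi_e$ lies between $0$ and $(H/\ell)^\sigma\ell^2/(de)$. The mean square of the first term is therefore at most $O(1)$ plus
$$H^\sigma\sum_{\ell\ge1}\ell^{2-\sigma}A_\ell^2\ll H^\sigma\sum_{\ell\ge1}\ell^{1+\eps-\sigma}A_\ell\le H^\sigma\sum_{d\ge1}|h(d)|\tau(d)d^{\eps-\sigma}\ll H^\sigma,$$
where the last series converges by (\ref{hsum}). This proves (c) and finishes the proof of the theorem.

\paragraph{}

Two natural statements remain unproved. The first is that $\log f(n)=n\log\alpha+O(n^\eps)$. The exponent $1/2$ comes from the square root in (\ref{weak}), which makes the recursion for $K_i$ settle near $P^2$ rather than near $P$. If part 1 held with $y=(\log N)^{1+o(1)}$, the proof of part 2 would give the error $O(n^\eps)$. The error is certainly not $o(1)$, since $f(p)=2f(p-1)-1$ for every prime $p$ while $\alpha<2$. The second statement is the lower bound matching (b) with no dependence on $n$. For $H\le(\log n)^2$ the theorem gives the upper bound for every $n$, but the lower bound only for most $n$.

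\paragraph{References}
\begin{itemize}
\item[{[1]}] Cameron, P. J.; Erd\H os, P. \textit{On the number of sets of integers with various properties}, Number theory (Banff, AB, 1988), 61--79, de Gruyter, Berlin, 1990.
\item[{[2]}] Angelo, R. \textit{A Cameron and Erd\H os conjecture on counting primitive sets}, Integers 18 (2018), A25. arXiv:1711.08107.
\item[{[3]}] Liu, H.; Pach, P. P.; Palincza, R. \textit{The number of maximum primitive sets of integers}, Combin. Probab. Comput. 30 (2021). arXiv:1805.06341.
\item[{[4]}] McNew, N. \textit{Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\dots,n\}$}, European J. Combin. 92 (2021). arXiv:1808.04923.
\item[{[5]}] Davis, D. \textit{Forbidden subgraphs in divisor graphs and an Erd\H os divisibility problem}, arXiv:2604.17613, 2026.
\item[{[6]}] Daykin, D. E. \textit{A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$}, Nanta Math. 10 (1977), 58--60.
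\item[{[7]}] Ahlswede, R.; Daykin, D. E. \textit{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.
\item[{[8]}] Fortuin, C. M.; Kasteleyn, P. W.; Ginibre, J. \textit{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971), 89--103.
\item[{[9]}] Hall, R. R. \textit{Squarefree numbers on short intervals}, Mathematika 29 (1982), 7--17.
\end{itemize}

\end{document}
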